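\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\lo}{\underline{\lambda}}
\newcommand{\hi}{\bar{\lambda}}

\title{A direct construction of the threshold equilibrium in a\\
controller-stopper-game with hidden controller type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
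Bodnariu and Lindensj\"o introduced a game between the owner of an asset, who may stop, and a manager of hidden type, who may exert costly effort. Using the Poincar\'e-Miranda theorem, they proved that it has a Nash equilibrium of double threshold type. We give a short proof of this result which needs no fixed-point theorem and assumes less about the parameters. When beliefs are measured in log-odds, the manager's problem alone determines the distance between the two thresholds, and the owner's problem then determines their position through one linear equation. The proof is self-contained and covers both the strong and the weak formulation of the game.

\section{Introduction}\label{sec:intro}
We study the game of Bodnariu and Lindensj\"o \cite{BL}. A stopper (Player 1) observes the process
\begin{align}\label{X}
X_t=\int_0^t(\theta\lambda_s-c)\,ds+W_t
\end{align}
and chooses a stopping time $\tau$, while a controller (Player 2) chooses the process $(\lambda_t)$ with values in $\{\lo,\hi\}$. Here $\hi>\lo>c>0$ are constants, $(W_t)$ is a Brownian motion, and $\theta\in\{0,1\}$ is independent of $(W_t)$ with $\PP(\theta=1)=p\in(0,1)$. For a discount rate $r>0$, the players maximize
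\begin{align}
\J^1(\tau,(\lambda_t),p)&=\E\left[\int_0^\tau e^{-rt}(\theta\lambda_t-c)\,dt\right],\label{J1}\\
\J^2(\tau,(\lambda_t),p)&=\E\left[\int_0^\tau e^{-rt}\left(c-(\lambda_t-\lo)^2\right)dt\,\Big|\,\theta=1\right],\label{J2}
\end{align}
respectively.

One may think of $(X_t)$ as the net income of an owner who pays a manager the salary $c$ until dismissal at time $\tau$. The owner does not know whether the manager is effective ($\theta=1$). An effective manager can improve the owner's belief in this event by working at the costly rate $\hi$. In a double threshold equilibrium the owner stops once the belief has dropped to a level $b_1$, and the manager uses $\hi$ exactly when the belief is below a higher level $b_2$.

As in \cite{BL}, the game is treated in two formulations.
\begin{itemize}
\item \textbf{Strong formulation}: Controls are functions of the belief. We prove the main result of \cite{BL}, that a double threshold equilibrium exists, under weaker assumptions (Theorem \ref{thm:exist}).
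\item \textbf{Weak formulation}: Controls may depend on the whole past and act by a change of measure. The same thresholds again give an equilibrium (Theorem \ref{thm:weak}).
\end{itemize}
Section \ref{sec:lit} discusses earlier work and Section \ref{sec:idea} explains the idea. Section \ref{sec:strong} treats the strong formulation, with verification in Section \ref{sec:ver} and existence in Sections \ref{sec:exist}--\ref{sec:proof}. Section \ref{sec:weak} treats the weak formulation.

\subsection{Previous literature and contribution}\label{sec:lit}
Games against an opponent who may be absent were introduced in \cite{DE}, and a controller-stopper-game of this kind is solved in \cite{ELO}. For a zero-sum controller-stopper-game with full information see \cite{KSu}, and for a related signaling game between an employer and an employee see \cite{ET}.

The model, the threshold ansatz, the sufficient conditions (I)--(IV) below and the verification scheme are all due to \cite{BL}. The only existence proof that we know of is also the one given there. It solves two boundary value problems for an arbitrary pair $(b_1,b_2)$, studies the solutions as the pair approaches the boundary of its domain, applies the Poincar\'e-Miranda theorem, and then establishes the required signs and monotonicity. This takes ten auxiliary results; see \cite[Section 2.4, Appendices B and C]{BL}.

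Our contribution is to replace that argument by two elementary lemmas, one for each player (Lemmas \ref{lem:V} and \ref{lem:U}). They also give a formula for the position of the thresholds, remove two of the four parameter inequalities in \cite{BL}, and weaken a third. No result of \cite{BL} is used: we include proofs of the filtering and verification steps as well.

The tools are not new. Log-odds are a standard state variable in signaling games with Brownian news \cite{DG}, and translation invariance of the informed player's problem in this variable is exploited for a different game in \cite{EGMSW}. Rewriting a stopping problem under the law given one of the hidden states is also well known; see \cite{EW} and the references therein. The inequality $2(\hi-\lo)\lo<\hi^2$, on which Lemma \ref{lem:V} rests, is used at the switching point in \cite[Appendix C]{BL}.

\subsection{The underlying change of variables}\label{sec:idea}
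Throughout we write
\begin{align*}
h=\hi-\lo,\qquad \alpha=\frac12+\frac12\sqrt{1+\frac{8r}{\lo^2}}>1,\qquad \pi(y)=\frac{e^y}{1+e^y}.
\end{align*}
Thus $\frac12\lo^2(\alpha^2-\alpha)=r$, and $y$ is the log-odds of the belief $\pi(y)$. Let $b_i=\pi(y_i)$.

In log-odds, and given $\theta=1$, the equilibrium belief has constant coefficients on each side of $y_2$. Moving $y_1$, $y_2$ and the starting point by the same amount therefore leaves the controller's problem unchanged. So the controller's optimality condition involves only the gap $d=y_2-y_1$, and it determines $d$. The stopper's problem does feel such a shift, but only through a term $ce^{-y}$ in the running reward, which is multiplied by a constant. Once $d$ is known, the stopper's optimality condition is therefore linear in $e^{-y_2}$. The two conditions can be solved one after the other.

\section{Strong formulation}\label{sec:strong}
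Let $(\F^X_t)$ be the filtration generated by $(X_t)$, and $(\G_t)$ the one generated by $\theta$ and $(W_t)$, both made right-continuous and complete. We write $\E^1$ for expectation given $\theta=1$.

\begin{definition}[Admissibility]
The set $\mathbb L$ of admissible controls consists of the functions $\lambda:[0,1]\to\{\lo,\hi\}$ that are right-continuous with left limits. The set $\mathbb T$ of admissible stopping strategies consists of the $(\F^X_t)$-stopping times.
\end{definition}

If the stopper expects $\lambda^*\in\mathbb L$ and the controller uses $\lambda\in\mathbb L$, then the belief $P_t=P^{\lambda,\lambda^*}_t$ is defined by
\begin{align}\label{P}
dP_t=\lambda^*(P_t)P_t(1-P_t)\Big(\big(\theta\lambda(P_t)-\lambda^*(P_t)P_t\big)dt+dW_t\Big),\quad P_0=p,
\end{align}
and the control process is $\lambda_t=\lambda(P_t)$. Put $\sigma=\lambda^*\circ\pi$ and $Z_t=X_t+ct$. By Proposition \ref{prop:SDE} in the appendix, $P_t=\pi(Y_t)$, where $Y_0=\log\frac{p}{1-p}$ and
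\begin{align}\label{Y}
dY_t=\sigma(Y_t)\left(\theta\lambda_t-\tfrac12\sigma(Y_t)\right)dt+\sigma(Y_t)\,dW_t
=\sigma(Y_t)\,dZ_t-\tfrac12\sigma(Y_t)^2dt.
\end{align}
Moreover, $(Y_t)$ is a non-anticipating functional of $(X_t)$, and the functional does not depend on $\lambda$. A hitting time of $(P_t)$ is thus a rule that the stopper can apply to the observed path, whichever control produced it.

\begin{definition}[Nash equilibrium]\label{def:NE}
A pair $(\tau^*,\lambda^*)\in\mathbb T\times\mathbb L$ is a Nash equilibrium if, for all $(\tau,\lambda)\in\mathbb T\times\mathbb L$,
\begin{align*}
\J^1\big(\tau^*,(\lambda^*(P^{\lambda^*,\lambda^*}_t)),p\big)&\ge\J^1\big(\tau,(\lambda^*(P^{\lambda^*,\lambda^*}_t)),p\big),\\
\J^2\big(\tau^*,(\lambda^*(P^{\lambda^*,\lambda^*}_t)),p\big)&\ge\J^2\big(\tau^*,(\lambda(P^{\lambda,\lambda^*}_t)),p\big).
\end{align*}
\end{definition}

For $T<\infty$, define a measure $\QQ\sim\PP$ on $\G_T$ by
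\begin{align}\label{Q}
\frac{d\PP}{d\QQ}\Big|_{\G_t}=\exp\left(\theta\int_0^t\lambda_s\,dZ_s-\frac\theta2\int_0^t\lambda_s^2\,ds\right),\quad t\le T.
\end{align}
By Girsanov's theorem, $(Z_t)_{t\le T}$ is a $(\G_t)$-Brownian motion under $\QQ$. It is therefore independent of $\theta$ under $\QQ$, and $\QQ(\theta=1)=p$. This allows us to express the stopper's reward under the same measure as the controller's.

\begin{proposition}\label{prop:Bayes}
Suppose $\lambda_t=\sigma(Y_t)$, so that the controller does not deviate. Then $P_t=\E[\theta|\F^X_t]$ and, for every $\tau\in\mathbb T$,
\begin{align}\label{J1new}
\J^1(\tau,(\lambda_t),p)=p\,\E^1\left[\int_0^\tau e^{-rt}\left(\sigma(Y_t)-c-ce^{-Y_t}\right)dt\right].
\end{align}
\end{proposition}
\begin{proof}
Let $t<T$, and let $\xi$ be bounded and $\F^X_t$-measurable. By \eqref{Y}, the density \eqref{Q} equals $e^{\theta(Y_t-Y_0)}$. Since $1-p=pe^{-Y_0}$,
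\begin{align*}
\E[(1-\theta)\xi]=(1-p)\E^\QQ[\xi]=\E^\QQ[\theta\xi e^{-Y_0}]=\E[\theta\xi e^{-Y_t}].
\end{align*}
Hence $\E[\xi]=\E[\theta\xi(1+e^{-Y_t})]=\E[\theta\xi/P_t]$. Replacing $\xi$ by $\xi P_t$ gives the first claim. For \eqref{J1new}, take $\xi=ce^{-rt}1_{\{t<\tau\}}$ and integrate over $t$.
\end{proof}

\subsection{Searching for a threshold equilibrium}\label{sec:search}
Given $y_1<y_2$ and $b_i=\pi(y_i)$, consider the strategies
\begin{align}\label{pair}
\tau^*=\inf\{t\ge0:P_t\le b_1\},\qquad \lambda^*=\lo+h1_{[0,b_2)}.
\end{align}
From now on, then, $\sigma=\hi$ on $(-\infty,y_2)$ and $\sigma=\lo$ on $[y_2,\infty)$. Put
\begin{align*}
\A F=\tfrac12\sigma^2(F''+F')-rF.
\end{align*}
Call $F:\R\to\R$ \emph{regular} if it vanishes on $(-\infty,y_1]$, is $\mathcal C^1$ on $[y_1,\infty)$ with $F$ and $F'$ bounded, and is $\mathcal C^2$ on each of $[y_1,y_2]$ and $[y_2,\infty)$. Unless otherwise indicated, derivatives at $y_1$ and $y_2$ are taken from the right.

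Let $F$ be regular and let $\rho$ be a bounded stopping time, and suppose that $F'(y_1)=0$ or $\rho\le\tau^*$. It\^o's formula holds for $\mathcal C^1$ functions that are piecewise $\mathcal C^2$ \cite[Section 3.7]{KS}. Together with \eqref{Y} it gives, for any control,
\begin{align}\label{Ito}
F(Y_0)=\E^1\left[e^{-r\rho}F(Y_\rho)-\int_0^\rho e^{-rt}\big(\A F+\sigma(\lambda_t-\sigma)F'\big)(Y_t)\,dt\right].
\end{align}
The stochastic integral has mean zero because $\sigma F'$ is bounded.

In view of \eqref{J2} and \eqref{J1new}, we look for the values of the controller and the stopper in the form $V(Y_0)$ and $pU(Y_0)$, where $V$ and $U$ are regular solutions of
\begin{align}
\A V+c-(\sigma-\lo)^2&=0\quad\text{on }[y_1,\infty),\label{ODEV}\\
\A U+\sigma-c-ce^{-y}&=0\quad\text{on }[y_1,\infty).\label{ODEU}
\end{align}
Below $y_2$, the running reward in \eqref{ODEU} is the strictly increasing function
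\begin{align*}
f(y)=\hi-c-ce^{-y}.
\end{align*}

\subsection{A verification theorem}\label{sec:ver}
The following is the verification theorem of \cite[Section 2.2]{BL}, written in log-odds.

\begin{theorem}[Verification]\label{thm:ver}
Let $y_1<y_2$, and let $V$ and $U$ be regular solutions of \eqref{ODEV} and \eqref{ODEU} such that
\begin{center}
\begin{tabular}{rlrl}
\textup{(I)} & $U\ge0$, & \textup{(II)} & $U'(y_1)=0$,\\[2pt]
\textup{(III)} & $V$ is concave on $[y_1,\infty)$, & \qquad\textup{(IV)} & $V'(y_2)=h/\lo$.
\end{tabular}
\end{center}
Then \eqref{pair} is a Nash equilibrium for every $p\in(0,1)$. The equilibrium rewards are $pU(Y_0)$ for the stopper and $V(Y_0)$ for the controller.
\end{theorem}
\begin{proof}
\textbf{Optimality of $\tau^*$.}
By (I) and (II) we have $U''(y_1)\ge0$, so \eqref{ODEU} gives $f(y_1)\le0$. The left side of \eqref{ODEU} equals $f(y)$ for $y<y_1$, and it is therefore non-positive on all of $\R$. For $\tau\in\mathbb T$, apply \eqref{Ito} and \eqref{J1new} with $\lambda_t=\sigma(Y_t)$ and $\rho=\tau\wedge T$ to get
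\begin{align}\label{ineq1}
pU(Y_0)\ge p\,\E^1[e^{-r\rho}U(Y_\rho)]+\J^1(\rho,(\lambda_t),p),
\end{align}
with equality if $\tau=\tau^*$. The first term on the right is non-negative, and for $\tau=\tau^*$ it is at most $e^{-rT}\sup U$. Letting $T\to\infty$ gives $pU(Y_0)\ge\J^1(\tau,(\lambda_t),p)$, with equality for $\tau^*$.

\textbf{Optimality of $\lambda^*$.}
For $y\ge y_1$ and $\ell\in\{\lo,\hi\}$, equation \eqref{ODEV} gives
\begin{align*}
\A V+\sigma(\ell-\sigma)V'+c-(\ell-\lo)^2=
\begin{cases}
0,&\ell=\sigma(y),\\
h(h-\hi V'),&\ell=\lo,\ y<y_2,\\
h(\lo V'-h),&\ell=\hi,\ y\ge y_2.
\end{cases}
\end{align*}
This is non-positive, since by (III) and (IV) we have $V'\ge h/\lo>h/\hi$ on $[y_1,y_2)$ and $V'\le h/\lo$ on $[y_2,\infty)$. For any control, \eqref{Ito} with $\rho=\tau^*\wedge T$ now gives
\begin{align}\label{ineq2}
V(Y_0)\ge\E^1[e^{-r\rho}V(Y_\rho)]+\J^2(\rho,(\lambda_t),p),
\end{align}
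with equality if $\lambda_t=\sigma(Y_t)$. The first term on the right is at most $e^{-rT}\sup|V|$ in absolute value. Let $T\to\infty$.
\end{proof}

\subsection{Equilibrium existence}\label{sec:exist}

\begin{theorem}[Equilibrium existence]\label{thm:exist}
Suppose that
\begin{align}
\frac{h}{\alpha\lo}&<\frac cr,\tag{A}\label{A}\\
c&\le(1-\alpha)\hi+\alpha\lo.\tag{B}\label{B}
\end{align}
Then there are $0<b_1<b_2<1$ such that \eqref{pair} is a Nash equilibrium for every $p\in(0,1)$.
\end{theorem}

\begin{remark}
The existence theorem in \cite[Section 2.3]{BL} assumes \eqref{B}, the inequality $h/\lo<c/r$, a lower bound on $h/\lo$, and $h^2\le c$. Since $\alpha>1$, the second of these implies \eqref{A}, so Theorem \ref{thm:exist} contains that theorem. It also covers cases where high effort costs more than the salary, such as $(\lo,\hi,c,r)=(4,6,1,1)$.
\end{remark}

\subsection{The proof of Theorem \ref{thm:exist}}\label{sec:proof}

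\subsubsection{The controller determines the gap}

\begin{lemma}\label{lem:V}
Suppose \eqref{A} holds. Then there is a $d>0$ such that, whenever $y_2-y_1=d$, equation \eqref{ODEV} has a regular solution satisfying \textup{(III)} and \textup{(IV)}.
\end{lemma}
\begin{proof}
By translation we may take $y_2=0$. For $y\ge0$ put
\begin{align*}
V(y)=\frac cr-\frac{h}{\alpha\lo}e^{-\alpha y}.
\end{align*}
This function is concave and solves \eqref{ODEV} on $[0,\infty)$. It has $V'(0)=h/\lo$, and $0<V(0)<c/r$ by \eqref{A}. Continue it to $(-\infty,0]$, with the same value and slope at $0$, as the solution of the linear equation
\begin{align*}
V''=\frac{2}{\hi^2}\left(rV-c+h^2\right)-V',
\end{align*}
which is \eqref{ODEV} below $y_2$. Since $\hi^2=(\lo+h)^2>2h\lo$, this solution satisfies
\begin{align}\label{key}
V<\frac cr\ \text{ and }\ V'\ge\frac h\lo\quad\Longrightarrow\quad V''<\frac{2h^2}{\hi^2}-\frac h\lo<0.
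\end{align}
In particular $V''(0-)<0$. Suppose $V''$ had a zero in $(-\infty,0)$, and let $z$ be the largest one. Then $V'>h/\lo$ on $[z,0)$, hence $V(z)<V(0)<c/r$, and \eqref{key} gives the contradiction $V''(z)<0$.

So $V''<0$ and $V'>h/\lo$ on $(-\infty,0)$. As $V(0)>0$, it follows that $V$ has exactly one zero $-d<0$. Take $y_1=-d$ and replace $V$ by $0$ to the left of $y_1$.
\end{proof}

\subsubsection{The stopper determines the position}
Let $\beta_-<0<\beta_+$ be the roots of $\frac12\hi^2(\beta^2+\beta)=r$, and put
\begin{align*}
K(z)=\frac{2}{\hi^2}\,\frac{e^{\beta_+z}-e^{\beta_-z}}{\beta_+-\beta_-},\qquad M=r(\alpha K+K').
\end{align*}
Then $\frac12\hi^2(K''+K')=rK$, $K(0)=0$ and $K'(0)=2/\hi^2$. The functions $K$, $K'$ and $M$ are positive on $(0,\infty)$.

\begin{lemma}\label{lem:U}
Suppose \eqref{B} holds, and let $d>0$ be arbitrary. Define $y_1=y_2-d$ and $y_2$ by
\begin{align}\label{formula}
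e^{y_2}=c\,\frac{\alpha-1+\int_0^dM(z)e^z\,dz}{\alpha(\lo-c)+(\hi-c)\int_0^dM(z)\,dz}>0.
\end{align}
Then \eqref{ODEU} has a regular solution satisfying \textup{(I)} and \textup{(II)}.
\end{lemma}
\begin{proof}
Let $U=0$ on $(-\infty,y_1]$ and
\begin{align}\label{U}
U(y)=
\begin{cases}
-\displaystyle\int_{y_1}^yK(y-s)f(s)\,ds,&y_1\le y\le y_2,\\[10pt]
\dfrac{\lo-c-ce^{-y}}{r}+Ce^{-\alpha y},&y\ge y_2,
\end{cases}
\end{align}
where $C$ is chosen to make $U$ continuous. Differentiation shows that both pieces solve \eqref{ODEU}, that (II) holds, and that
\begin{align}\label{Robin}
r(\alpha U+U')=g\ \text{ on }[y_2,\infty),\qquad\text{where }g(y)=\alpha(\lo-c)-(\alpha-1)ce^{-y}.
\end{align}
Comparing the values of $r(\alpha U+U')$ on the two sides of $y_2$, we see that $U'$ is continuous at $y_2$ if and only if
\begin{align}\label{fit}
g(y_2)+\int_0^dM(z)f(y_2-z)\,dz=0.
\end{align}
This equation is linear in $e^{-y_2}$, and \eqref{formula} is its solution. Hence $U$ is regular.

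Next we show that $g(y_2)>0$. If $f(y_2)\le0$, this follows from \eqref{fit}, because the integral there is negative. If $f(y_2)>0$, it follows from \eqref{B}, because
\begin{align*}
g-(\alpha-1)f=(1-\alpha)\hi+\alpha\lo-c\ge0.
\end{align*}

Suppose now that (I) fails. Since $U(y_1)=0$ and $U(\infty)=(\lo-c)/r>0$, the function $U$ attains a negative minimum at some $m>y_1$, and $U'(m)=0$. Each of the following three cases contradicts $U(m)<0$.
\begin{itemize}
\item If $m\ge y_2$, then $r\alpha U(m)=g(m)\ge g(y_2)>0$ by \eqref{Robin}.
\item If $m<y_2$ and $f(m)\ge0$, then $rU(m)=\frac12\hi^2U''(m)+f(m)\ge0$ by \eqref{ODEU}.
\item If $m<y_2$ and $f(m)<0$, then $f<0$ on $[y_1,m]$, and $U(m)>0$ by \eqref{U}.\qedhere
\end{itemize}
\end{proof}

\subsubsection{The proof}
\begin{proof}[Proof of Theorem \ref{thm:exist}]
Take $d$ from Lemma \ref{lem:V}, and for this $d$ take $y_1<y_2$ from Lemma \ref{lem:U}. Then (I)--(IV) hold, and Theorem \ref{thm:ver} applies with $b_i=\pi(y_i)$.
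\end{proof}

\begin{remark}
For the example $(\lo,\hi,c,r)=(1.4,2.2,1,0.2)$ of \cite[Figure 1]{BL}, Lemma \ref{lem:V} gives $d\approx2.43$, and \eqref{formula} gives $e^{y_2}\approx1.62$. The resulting thresholds $b_1\approx0.125$ and $b_2\approx0.618$ agree with those reported there.
\end{remark}

\section{Weak formulation}\label{sec:weak}
Now let $(X_t)$ be a Brownian motion under a reference measure $\tilde\PP$, and let $\theta$ be independent of it with $\tilde\PP(\theta=1)=p$. Let $(\G_t)$ be the right-continuous complete filtration generated by $\theta$ and $(X_t)$, and define $\mathbb T$ as before.

\begin{definition}[Admissibility in the weak formulation]
The set $\tilde{\mathbb L}$ of admissible controls consists of all $(\G_t)$-progressively measurable processes with values in $\{\lo,\hi\}$.
\end{definition}

In \cite{BL} the paths of a control are also required to be right-continuous with left limits. We omit this requirement, so all deviations considered there are allowed here. A control $(\lambda_t)\in\tilde{\mathbb L}$ defines consistent measures $\PP^\lambda_T$ on $\G_T$, $T<\infty$, by
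\begin{align*}
\frac{d\PP^\lambda_T}{d\tilde\PP}=\exp\left(\int_0^T(\theta\lambda_s-c)\,dX_s-\frac12\int_0^T(\theta\lambda_s-c)^2ds\right).
\end{align*}
The rewards $\tilde\J^1$ and $\tilde\J^2$ are the limits, as $T\to\infty$, of \eqref{J1} and \eqref{J2} with $\tau$ replaced by $\tau\wedge T$ and $\PP$ by $\PP^\lambda_T$. The integrands are bounded by a constant times $e^{-rt}$, so the limits exist and agree with the infinite horizon expectations used in \cite{BL}. A pair in $\mathbb T\times\tilde{\mathbb L}$ is a Nash equilibrium if neither player gains by a unilateral deviation within these sets.

Given $y_1<y_2$, let $(Y_t)$ be the unique strong solution (see Appendix \ref{app}) of
\begin{align*}
dY_t=\sigma(Y_t)(dX_t+c\,dt)-\tfrac12\sigma(Y_t)^2dt,\qquad Y_0=\log\frac{p}{1-p},
\end{align*}
and define $\tau^*$ and $\lambda^*$ by \eqref{pair} with $P_t=\pi(Y_t)$.

\begin{theorem}\label{thm:weak}
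Under the assumptions of Theorem \ref{thm:ver}, the pair $(\tau^*,(\lambda^*(P_t)))$ is a Nash equilibrium in the weak formulation. In particular, such an equilibrium exists under \eqref{A} and \eqref{B}.
\end{theorem}
\begin{proof}
Fix $(\lambda_t)\in\tilde{\mathbb L}$ and $T<\infty$. Under $\PP^\lambda_T$ the law of $\theta$ is unchanged, and $W_t=X_t-\int_0^t(\theta\lambda_s-c)\,ds$ is a $(\G_t)$-Brownian motion on $[0,T]$ by Girsanov's theorem. The process $(Y_t)$ is $(\F^X_t)$-adapted and satisfies \eqref{Y}. These are the only properties of the model used to prove \eqref{J1new} and \eqref{Ito} for stopping times bounded by $T$. Therefore \eqref{ineq1} and \eqref{ineq2} hold under $\PP^\lambda_T$, with the same cases of equality. Let $T\to\infty$ as before.
\end{proof}

\appendix
\section{Properties of $(P_t)$}\label{app}
We use the following classical facts. Let $a,\sigma:\R\to\R$ be bounded Borel functions, where $\sigma$ has bounded variation and $\inf\sigma>0$. Then the equation $dY_t=a(Y_t)\,dt+\sigma(Y_t)\,dB_t$ has a weak solution \cite[Section 5.5]{KS}, and pathwise uniqueness holds \cite{Nakao}. By the Yamada-Watanabe theorem \cite[Corollary 5.3.23]{KS}, there is for each initial value a non-anticipating map $\Phi$ such that $Y=\Phi(B)$ is the unique solution, for every Brownian motion $B$.

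\begin{proposition}\label{prop:SDE}
For $\lambda,\lambda^*\in\mathbb L$, equation \eqref{P} has a unique strong solution. It is given by $P_t=\pi(Y_t)$, where $(Y_t)$ solves \eqref{Y}. Moreover, $Y=\Phi(Z)$ for a non-anticipating map $\Phi$ that does not depend on $\lambda$.
\end{proposition}
\begin{proof}
A function in $\mathbb L$ has finitely many jumps. The facts above therefore apply to the first form of \eqref{Y}, with $\lambda_t=\lambda(\pi(Y_t))$, on each of the events $\{\theta=0\}$ and $\{\theta=1\}$. Since $\pi'=\pi(1-\pi)$ and $\pi''=\pi(1-\pi)(1-2\pi)$, It\^o's formula shows that $\pi(Y_t)$ solves \eqref{P}. Conversely, the log-odds of any solution of \eqref{P} solve \eqref{Y} until that solution leaves $(0,1)$. This cannot happen in finite time, because \eqref{Y} has bounded coefficients, and uniqueness follows.

Finally, $(Z_t)_{t\le T}$ is a Brownian motion under the equivalent measure $\QQ$ of \eqref{Q}. Applying the same facts to the second form of \eqref{Y} gives $Y=\Phi(Z)$ on $[0,T]$ for every $T$, where $\Phi$ depends only on $\sigma$ and $Y_0$.
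\end{proof}

\begin{thebibliography}{10}

\bibitem{BL} A.~Bodnariu and K.~Lindensj\"o.
A controller-stopper-game with hidden controller type.
arXiv:2307.01623, 2023.

\bibitem{DG} B.~Daley and B.~Green.
Waiting for news in the market for lemons.
\emph{Econometrica}, 80(4):1433--1504, 2012.

\bibitem{DE} T.~De~Angelis and E.~Ekstr\"om.
Playing with ghosts in a Dynkin game.
\emph{Stochastic Processes and their Applications}, 130(10):6133--6156, 2020.

\bibitem{EGMSW} M.~Ekmekci, L.~Gorno, L.~Maestri, J.~Sun, and D.~Wei.
Learning from manipulable signals.
\emph{American Economic Review}, 112(12), 2022. arXiv:2007.08762.

\bibitem{ELO} E.~Ekstr\"om, K.~Lindensj\"o, and M.~Olofsson.
How to detect a salami slicer: a stochastic controller-and-stopper game with unknown competition.
\emph{SIAM Journal on Control and Optimization}, 60(1), 2022. arXiv:2010.03619.

\bibitem{ET} E.~Ekstr\"om and T.~Tolonen-Weckstr\"om.
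Hiring and firing -- a signaling game.
arXiv:2406.17380, 2024.

\bibitem{EW} E.~Ekstr\"om and Y.~Wang.
Stopping problems with an unknown state.
\emph{Journal of Applied Probability}, 61(2), 2024. arXiv:2206.10973.

\bibitem{KS} I.~Karatzas and S.~E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}.
Springer, second edition, 1991.

\bibitem{KSu} I.~Karatzas and W.~D. Sudderth.
The controller-and-stopper game for a linear diffusion.
\emph{Annals of Probability}, 29(3):1111--1127, 2001.

\bibitem{Nakao} S.~Nakao.
On the pathwise uniqueness of solutions of one-dimensional stochastic differential equations.
\emph{Osaka Journal of Mathematics}, 9(3):513--518, 1972.

\end{thebibliography}
\end{document}
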